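# Double occupancy and antiferromagnetism of lattice fermions in a trap: exact bounds at arbitrary filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate doubly occupied sites to spin correlations in the trapped Hubbard model, without mean-field or local density approximations. First, we bound the singlet probability of a bond from both sides by quantities obtained from spin-blind density snapshots. These bounds hold at every interaction, temperature, filling and trapping potential. Second, we prove a site-resolved strong-coupling law whose error is uniform in system size, filling and dimension, down to zero temperature. In a doped gas, the double occupancy can be enhanced even when the spin correlations are ferromagnetic, whereas doublons with one empty neighbor measure singlets at any doping. Finally, we derive the exact strong-coupling enhancement curve of a harmonically trapped cloud.

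---

Antiferromagnetic (AF) correlations of ultracold fermions are now studied in large optical lattices [1]. An early proposal for detecting them without resolving spins is due to Gorelik *et al.* [2]. Using real-space dynamical mean-field theory (DMFT), they found that the double occupancy $D$ of a strongly interacting trapped cloud rises when its core orders. They argued that the enhancement factor approaches 2, and that the effect is specific to antiferromagnetism.

Later simulations confirmed the rise for the homogeneous half-filled model [3,4]. Reference [3] connected it to Takahashi's expansion [5], which gives a factor of about 2.2 on the cubic lattice. Formal expansions in $t/U$ also exist at other fillings [6] and for biased bonds [7]. Khatami and Rigol [8], however, found numerically that $D$ also rises away from half filling, which makes the signal ambiguous in a trap. Quantum gas microscopes have since imaged doublon-hole pairs, which were interpreted as virtual excitations of singlets [9,10].

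The closest rigorous results concern half filling without a trap. Miyao [11] compared the Hubbard and Heisenberg pressures uniformly in the volume and showed that the volume average of $D$ is of order $U^{-2}$. Mishra and Senthilkumar [12] report a proof of Néel order at large $U$, in the ground state and, for $d\ge4$, at positive temperature. Neither result covers a Mott core in contact with a metallic shell, or says what a density measurement at a given $U$ implies about the spins.

In this Letter, we address both questions. Theorem 1 turns the doublon signature into inequalities with no small parameter and no unknown constant. Theorem 2 controls the strong-coupling limit site by site, in metallic as well as insulating regions. We use it to disprove the specificity of $D$ under doping and to identify an observable that remains specific. Theorem 3 treats the whole cloud.

*Model and Methods* – On a finite subset of $\mathbb Z^d$, with $Z=2d$, let $H=K+H_0$, where

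$$
K=\sum_{\langle ij\rangle}K_{ij},\qquad K_{ij}=-t\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+\text{h.c.}),\qquad H_0=\sum_i(U\hat D_i+v_in_i).\tag{1}
$$

Here $t,U>0$, $\hat D_i=n_{i\uparrow}n_{i\downarrow}$, and $v_i=V_i-\mu$ with an arbitrary potential $V_i$. The projector onto an empty site is $\hat h_i$. Averages refer to the Gibbs state $\rho$ at temperature $T$, including its limit $T\to0$. We drop hats to denote averages, as in $D_i=\langle\hat D_i\rangle$. Besides the operator norm we use $\|X\|_\rho=\langle X^\dagger X\rangle^{1/2}$, which obeys $\|YX\|_\rho\le\|Y\|\,\|X\|_\rho$.

Writing $j\sim i$ for nearest neighbors, we define

$$
\eta_i=c_{i\downarrow}c_{i\uparrow},\qquad \xi_{i\sigma}=n_{i,-\sigma}c_{i\sigma},\qquad \phi_{i\sigma}=t\sum_{j\sim i}c_{j\sigma},\qquad f\circ g=f_\downarrow g_\uparrow+g_\downarrow f_\uparrow ,
$$

$$
U_{ij}=U+V_i-V_j,\qquad \theta_{ij}=t/U_{ij},\qquad \epsilon=\sqrt Z\,t/U .
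$$

The equations of motion are

$$
[c_{i\sigma},H]=v_ic_{i\sigma}+U\xi_{i\sigma}-\phi_{i\sigma},\qquad [\eta_i,H]=(U+2v_i)\eta_i-\phi_i\circ c_i,\tag{2}
$$

$$
[\xi_{i\uparrow},H]=(U+v_i)\xi_{i\uparrow}+\eta_i\phi^\dagger_{i\downarrow}+c^\dagger_{i\downarrow}c_{i\uparrow}\phi_{i\downarrow}-n_{i\downarrow}\phi_{i\uparrow}.\tag{3}
$$

On a bond $(i,j)$, let $|20\rangle=\eta_i^\dagger|00\rangle$, and let $|s\rangle=2^{-1/2}(c_i\circ c_j)^\dagger|00\rangle$ be the singlet. Then

$$
K_{ij}|20\rangle=-\sqrt2\,t|s\rangle,\qquad K_{ij}|s\rangle=-\sqrt2\,t\,(|20\rangle+|02\rangle).\tag{4}
$$

We set $\hat P_{ij}=|s\rangle\langle s|$, $a_{ij}=|00\rangle\langle s|$ and $X_{ij}=|s\rangle\langle20|$. On two singly occupied sites, $\hat P_{ij}=\frac14-\mathbf S_i\cdot\mathbf S_j$.

Our main tool is the energy-entropy balance inequality [13]. It has been used before to bound momentum distributions [14] and to certify numerical results [15]. For any $X$, with $x=\langle X^\dagger X\rangle$ and $y=\langle XX^\dagger\rangle$, it reads

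$$
\langle X^\dagger[X,H]\rangle\le Tx\ln(y/x).\tag{5}
$$

To see this, work in the eigenbasis of $H$ and give $E_n-E_m$ the probability $\rho_n|X_{mn}|^2/x$. The mean of $e^{(E_n-E_m)/T}$ is $y/x$, and Jensen's inequality gives (5).

For $0\le w<\Delta$, Eq. (5) yields the implication

$$
\langle X^\dagger[X,H]\rangle\ge\Delta\|X\|_\rho^2-r\|X\|_\rho
\quad\Longrightarrow\quad
\|X\|_\rho\le\max\Big\{\frac r{\Delta-w},\,e^{-w/2T}\|X\|\Big\}.\tag{6}
$$

Indeed, if $\|X\|_\rho$ exceeds the second entry, then $T\ln(y/x)\le w$. No spectral gap is required.

*Results* – We begin with arbitrary couplings. Fix a bond $(i,j)$ and a possibly empty set $W$ of other sites. Let $\hat Q$ project onto single occupancy of every site of $W$, and put

$$
p=\langle\hat D_i\hat h_j\hat Q\rangle,\qquad P=\langle\hat P_{ij}\hat Q\rangle,\qquad S=W\cup\{i,j\}.
$$

Let $[\alpha]$ denote the probability of a pattern $\alpha$ of occupation numbers $n_l\in\{0,1,2\}$. For each bond $\langle lm\rangle\ne\langle ij\rangle$ touching $S$, consider the pairs of patterns $\alpha\to\alpha'$ on $S\cup\{l,m\}$ that differ by one hop on this bond and whose final pattern $\alpha'$ is counted in $p$. Define

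$$
\Gamma=\sum_{\langle lm\rangle}\sum_{\alpha\to\alpha'}g\sqrt{[\alpha][\alpha']},
$$

where $g=\sqrt2$ if the hop changes the number of doublons and $g=1$ otherwise.

For $W=\emptyset$, only three-site patterns occur. For a bond $\langle li\rangle$, let $[abc]$ refer to $(n_l,n_i,n_j)$. For a bond $\langle lj\rangle$, let it refer to $(2-n_l,2-n_j,2-n_i)$. Summing over these adjacent bonds,

$$
\Gamma=\sum\Big(\sqrt{2[020][110]}+\sqrt{[120][210]}\Big).\tag{7}
$$

In this case we also define, with $p'=\langle\hat h_i\hat D_j\rangle$,

$$
\begin{aligned}
\Gamma'=\sqrt2\big(p+\sqrt{pp'}\big)+\sum\Big(&\sqrt{2[110][011]}+\sqrt{[210][111]}+\sqrt{[020][101]}\\
&+\sqrt{[220][121]}+\sqrt{[120]([201]+[021])}\Big).
\end{aligned}\tag{8}
$$

The quantities $p$, $\Gamma$ and $\Gamma'$ can all be read off density snapshots.

**Theorem 1.** *For all $U$, $t$, $T$, $\mu$, $V_i$ and $W$,*

$$
U_{ij}\,p\le t\sqrt{2pP}+Tp\ln(P/p)+t\,\Gamma .\tag{9}
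$$

*For $W=\emptyset$, one also has*

$$
\sqrt2\,tP\le|U_{ij}|\sqrt{pP}+t\,\Gamma'.\tag{10}
$$

*Both inequalities remain true on any graph and at fixed particle numbers.*

*Proof.* Suppose that an operator of norm $g$ maps pattern $\alpha$ to $\alpha'$ and annihilates all other patterns. By the Cauchy–Schwarz inequality, its average has modulus at most $g\sqrt{[\alpha][\alpha']}$.

Take $X=\hat QX_{ij}$ in (5), so that $x=p$ and $y=P$. This operator conserves both particle numbers, obeys $[X,H_0]=U_{ij}X$, and commutes with hops that do not touch $S$. On its range all of $S$ is singly occupied, so $X^\dagger K_{lm}X=0$ for every bond touching $S$. Using (4),

$$
\langle X^\dagger[X,H]\rangle=U_{ij}p-\sqrt2\,t\langle X^\dagger\rangle+\sum\langle X^\dagger XK_{lm}\rangle ,
$$

where the sum runs over the bonds in $\Gamma$. Now $|\langle X^\dagger\rangle|\le\sqrt{pP}$, and the sum has modulus at most $t\Gamma$. This proves (9).

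For (10), use $\langle[X_{ij},H]\rangle=0$. By (4),

$$
[X_{ij},H_0+K_{ij}]=U_{ij}X_{ij}-\sqrt2\,t\hat P_{ij}+\sqrt2\,t(|20\rangle+|02\rangle)\langle20| .
$$

An adjacent bond $\langle li\rangle$ contributes the following transitions, with norms in units of $t$:

- $X_{ij}K_{li}$ gives $110\to011$ with norm $\sqrt2$, and $210\to111$ with norm 1.
- $K_{li}X_{ij}$ gives $020\to101$ and $220\to121$, each with norm 1. It also gives $120\to201$ and $120\to021$, each with norm $1/\sqrt2$, because $\|\hat P_{li}\hat P_{ij}\|=1/2$.

The bonds $\langle lj\rangle$ give the particle-hole mirror images. Therefore

$$
\big|U_{ij}\langle X_{ij}\rangle-\sqrt2\,tP\big|\le t\,\Gamma' ,\tag{11}
$$

and (10) follows from $|\langle X_{ij}\rangle|\le\sqrt{pP}$. ∎

The right side of (9) increases with $P$, so (9) bounds $P$ from below. Equation (10) bounds it from above. Let $q$ be the probability that all of $S$ is singly occupied. If the data violate (9) with $P$ replaced by $q/4$, then the spins at $i$ and $j$, conditioned on this event, are AF correlated. A violation with $q/2$ shows that they are entangled. When $p<q/4$, an upper bound on $T$ suffices for both tests.

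As a check, consider the two-atom ground state of an isolated, unbiased bond. It has $\Gamma=0$ and

$$
p=\frac{2t^2P}{(U+E_b)^2},\qquad E_b=\tfrac12\big(\sqrt{U^2+16t^2}-U\big).\tag{12}
$$

At $U=12t$, Eq. (9) thus certifies more than 94% of the true singlet probability.

We now turn to strong coupling. Fix $0<\kappa\le1$, and call site $i$ *regular* if $U+v_i\ge\kappa U$ and $|V_j-V_i|\le\kappa U/3$ for all $j\sim i$. This includes Mott insulating, metallic and nearly empty regions. Nothing is assumed about the potential elsewhere.

**Theorem 2.** *Let $\epsilon<1$ and $T\le\kappa U/[12\ln(1/\epsilon)]$. At every regular site,*

$$
\|\eta_i-B_i\|_\rho\le\frac{140\,\epsilon^2}{\kappa^2},\qquad B_i=\sqrt2\sum_{j\sim i}\theta_{ij}\,a_{ij},\qquad\|B_i\|\le3\epsilon .\tag{13}
$$

Removing a doublon is therefore equivalent to removing a singlet from one of the adjacent bonds. The small parameter is $\sqrt Zt/U$, so in high dimensions the bandwidth $2Zt$ may even exceed $U$. The particle-hole transformation sends $v_i\to-U-v_i$. It gives the corresponding statement for holes where $-v_i\ge\kappa U$, which covers fillings above one.

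*Proof.* Note that $0<\theta_{ij}\le3t/2U$. We apply (6) twice with $w=\kappa U/3$, for which $e^{-w/2T}\le\epsilon^2$. Sums over $j$ run over the neighbors of $i$.

*Step 1: norm bounds.* Let $O_j$ be even Hermitian operators on the sites $j$, with $\|O_j\|\le1$. They commute with each other and with every $\phi_j$, since the $\phi_j$ act on the other sublattice. On a joint eigenspace of the $O_j$, the operator $\sum_jO_j\phi_{j\sigma}$ equals $\sum_lu_lc_{l\sigma}$ with $|u_l|\le tm_l$, where $m_l$ counts two-step paths from $i$ to $l$. Its norm is $(\sum_l u_l^2)^{1/2}$, and $\sum_lm_l^2\le3Z(Z-1)$. Hence

$$
\Big\|\sum_jO_j\phi_{j\sigma}\Big\|\le\sqrt3\,Zt .\tag{14}
$$

In the same way, diagonalizing the $n_{j,-\sigma}$ shows that $\sum_ju_j\xi_{j\sigma}$ and $\sum_ju_j(c_{j\sigma}-\xi_{j\sigma})$ have norm at most $(\sum_j u_j^2)^{1/2}$.

*Step 2: neighboring doublons.* Let $X=\sum_ju_j\xi_{j\uparrow}$ maximize $\|X\|_\rho$ over $u_j\in[-1,1]$, and call the maximum $M$. By maximality,

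$$
\Big\|\sum_ju_j(V_j-V_i)\xi_{j\uparrow}\Big\|_\rho\le\kappa UM/3 .
$$

The Hermitian and anti-Hermitian parts of $\eta_j$ and of $c^\dagger_{j\downarrow}c_{j\uparrow}$ have norm $1/2$. Equations (3) and (14) therefore give

$$
\langle X^\dagger[X,H]\rangle\ge\tfrac23\kappa UM^2-3\sqrt3\,ZtM .
$$

Since $\|X\|\le\sqrt Z$, Eq. (6) yields $M\le16\sqrt Z\epsilon/\kappa$. The same holds for spin down.

Define $\chi=\sum_j\theta_{ij}c_j$, $\psi=\sum_j\theta_{ij}\phi_j$ and $\Xi=\sum_j\theta_{ij}\xi_j$. For each spin component we now have

$$
\|\phi_i\|\le U\epsilon,\qquad\|\chi\|\le\tfrac32\epsilon,\qquad\|\psi\|\le\tfrac{3\sqrt3}2U\epsilon^2,\qquad\|\Xi\|_\rho\le24\epsilon^2/\kappa .\tag{15}
$$

*Step 3: the dressed pair.* Put $A=\eta_i-\chi\circ c_i$. Because $t+\theta_{ij}(v_i+v_j)=\theta_{ij}(U+2v_i)$, Eq. (2) gives

$$
[A,H]=(U+2v_i)A-U\,\Xi\circ c_i-U\chi\circ\xi_i+\chi\circ\phi_i+\psi\circ c_i .
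$$

The energy $U+2v_i$ vanishes at the particle-hole symmetric point, so we put one atom back. Let $Y=c^\dagger_{i\downarrow}\hat h_i$ and $X=YA$. Direct calculation gives

$$
Y^\dagger Y=\hat h_i,\qquad Y^\dagger[Y,H]=-v_i\hat h_i-\hat h_i\sum_\sigma\phi^\dagger_{i\sigma}c_{i\sigma},\qquad c_{i\sigma}A=\chi_\sigma\eta_i,\qquad \hat h_i\xi_{i\sigma}=0 .
$$

It follows that

$$
X^\dagger[X,H]=(U+v_i)X^\dagger X+A^\dagger\hat h_i\mathcal R,
$$

$$
\mathcal R=-U\,\Xi\circ c_i+\chi\circ\phi_i+\psi\circ c_i-\sum_\sigma\phi^\dagger_{i\sigma}\chi_\sigma\eta_i .
$$

Anticommuting $\Xi$ to the right and using (15), we obtain

$$
\|\mathcal R\|_\rho\le(48/\kappa+3+3\sqrt3+3)\,U\epsilon^2\le60\,U\epsilon^2/\kappa .
$$

Since $\|X\|\le4$, Eq. (6) with $\Delta=\kappa U$ gives $\|\hat h_iA\|_\rho=\|X\|_\rho\le90\epsilon^2/\kappa^2$.

Finally, $c_{j\sigma}-\xi_{j\sigma}=\hat h_jc_{j\sigma}$ implies $B_i=\hat h_i\,(\chi-\Xi)\circ c_i$. Thus $\|B_i\|\le3\epsilon$, and $\eta_i-B_i=\hat h_iA+\hat h_i\,\Xi\circ c_i$. The last term adds at most $48\epsilon^2/\kappa$, which proves (13). ∎

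We draw four consequences, under the temperature condition of Theorem 2.

**(i) Double occupancy at any filling.** Since $D_i=\|\eta_i\|_\rho^2$,

$$
D_i=2\sum_{j\sim i}\theta_{ij}^2P_{ij}+2\sum_{\substack{j,l\sim i\\ j\ne l}}\theta_{ij}\theta_{il}\langle a_{ij}^\dagger a_{il}\rangle+O(\epsilon^3).\tag{16}
$$

The leading terms agree with the formal expansion [6]. The error constant depends only on $\kappa$. In what follows, constants may also depend on $d$.

**(ii) A specific signal at any filling.** Let $W$ consist of the neighbors of $i$ other than $j$. Then $\hat Qa_{il}=0$ for $l\ne j$, because $a_{il}$ leaves $l$ empty. Multiplying $\eta_i-B_i$ by $\hat Q\hat h_j$ gives

$$
\big|\sqrt p-\theta_{ij}\sqrt{2P}\big|\le140\,\epsilon^2/\kappa^2 .\tag{17}
$$

Doublons with one empty neighbor, and all other neighbors singly occupied, therefore measure the singlet probability in that environment. The three-site terms of (16) drop out.

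For this $W$, every pattern in $\Gamma$ has a doublon at $i$ or at a neighbor of $i$. If these sites are regular, then $\Gamma=O(\epsilon^2)$. Hence, for $P$ bounded away from zero, the exact bound (9) is tight at any doping, with relative error $O(\epsilon+(T/U)\ln\epsilon^{-1})$.

**(iii) Optimal accuracy in the Mott core.** Suppose that all sites within two steps of $i$ are regular and also satisfy $-v_l\ge\kappa U$. Then

$$
D_i=\sum_{j\sim i}\frac{t^2\,\big(1-4\langle\mathbf S_i\cdot\mathbf S_j\rangle\big)}{2\,(U+V_i-V_j)^2}+O(t^4/U^4).\tag{18}
$$

*Proof.* Equation (13) and its mirror image give $D_l,h_l=O(\epsilon^2)$ on these sites. For distinct neighbors $l,j$ of $i$, the operator $\hat h_j$ commutes with $B_l$, so

$$
\|\hat h_j\eta_l\|_\rho\le\|\eta_l-B_l\|_\rho+\|B_l\|\sqrt{h_j}=O(\epsilon^2).
$$

Likewise $\|\hat h_l\hat h_j\eta_i\|_\rho=O(\epsilon^2)$, since each term of $B_i$ commutes with at least one of the two projectors. Thus $[210]$ and $[020]$ are $O(\epsilon^4)$, as are their mirror images. For $W=\emptyset$, Eqs. (7) and (8) now give

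$$
\Gamma=O(\epsilon^3),\qquad\Gamma'=O(\epsilon^2).\tag{19}
$$

By (11),

$$
\langle B_i^\dagger\eta_i\rangle=\sqrt2\sum_j\theta_{ij}\langle X_{ij}\rangle=2\sum_j\theta_{ij}^2P_{ij}+O(\epsilon^4).
$$

The same expression holds for $\|B_i\|_\rho^2$, because $|\langle a^\dagger_{ij}a_{il}\rangle|\le\sqrt{h_jh_l}$ for $j\ne l$. Insert both into

$$
D_i=\|\eta_i-B_i\|_\rho^2+2\,\mathrm{Re}\langle B_i^\dagger\eta_i\rangle-\|B_i\|_\rho^2
$$

and use $P_{ij}=\frac14-\langle\mathbf S_i\cdot\mathbf S_j\rangle+O(\epsilon^2)$. ∎

The two-site result (12) shows that the order of the error in (18) cannot be improved. By (19), for $P$ bounded away from zero, the two exact bounds of Theorem 1 determine $P$ in the core to relative accuracy $O(\epsilon^2+(T/U)\ln\epsilon^{-1})$.

**(iv) Enhancement without antiferromagnetism.** Consider the homogeneous cubic lattice. Let $U\to\infty$ at fixed $\mu$ and small $\tau=t/T$, and let $n<1$ be the limiting density. Then

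$$
\frac{U^2D}{t^2}\to3n^2\Big[1+(1-n)\big(\tfrac72-2n\big)\tau^2\Big]+O(\tau^4),\tag{20}
$$

$$
\langle\mathbf S_i\cdot\mathbf S_j\rangle\to\tfrac18n^2(1-n)(3n-2)\,\tau^4+O(\tau^6).\tag{21}
$$

For $2/3<n<1$, cooling thus enhances $D$ while the nearest-neighbor correlations are *ferromagnetic*. This sharpens the numerical observation of Ref. [8].

*Proof.* The expansion in the hopping converges for $\tau$ below a constant that is independent of the volume and of the on-site terms [16]. We may therefore evaluate the correlators in (16) term by term at $U=\infty$, where doublons are excluded. Odd orders vanish because the lattice is bipartite.

At second order, an occupation pattern acquires the weight $1+\frac12\tau^2\sum_{\langle lm\rangle}(n_l+n_m-2n_ln_m)$, independent of the spins. Hence

$$
2P_{ij}=\tfrac12n^2\big[1-\tau^2(1-n)^2\big]+O(\tau^4).
$$

The operator $2a^\dagger_{ij}a_{il}$ applies one minus the spin exchange of $i$ and $l$, and moves the atom at $l$ to the empty site $j$. Two hops must restore the occupations. Each route contributes $\frac12\tau^2n^2(1-n)$ times the following factor, which includes the normalized spin trace and the fermion sign:

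- $1/2$ for the route through $i$;
- $(1-n)/2$ for the route through an empty fourth corner of the plaquette;
- $-n/4$ for the route through an occupied fourth corner.

There are 30 ordered pairs $(j,l)$, of which 24 have a fourth corner. Adding the six diagonal terms gives (20).

A closed sequence of hops contributes to $\langle S^z_iS^z_j\rangle$ only if it places the atoms at $i$ and $j$ in one permutation cycle. This first occurs at fourth order, by circling one of four plaquettes in one of two directions. With three atoms, there are two hole positions, the permutation is even, and all spins agree with probability $1/4$. With two atoms, there are two orders of the hops, the permutation is odd, and the spins agree with probability $1/2$. The leading term of $\langle\mathbf S_i\cdot\mathbf S_j\rangle$ is thus

$$
\frac34\cdot\frac{8\tau^4}{4!}\Big[\tfrac12n^3(1-n)-n^2(1-n)^2\Big],
$$

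which is (21). ∎

We finally consider the cloud of Ref. [2], with $V_i=V_0r_i^2$ and $\mu=U/2$. Let $R=\sqrt{\mu/V_0}$, and let the lattice contain the ball $r\le2R$. Put $J=4t^2/U$ and $N=\sum_i\langle n_i\rangle$.

Let $e(\lambda)$ be the equilibrium energy per bond of $H_{\rm s}=\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j$ on $\mathbb Z^d$ at inverse temperature $\lambda$. It is unique at $\lambda=0$, at $\lambda=\infty$, and wherever the free energy is differentiable, hence for all but countably many $\lambda$. At these values define $\mathcal E(\lambda)=1-4e(\lambda)$.

**Theorem 3.** *Let $U/t\to\infty$ and $R\to\infty$ at any relative rate, with $J/T\to\lambda\in[0,\infty]$ and $(T/U)\ln(U/t)\to0$. If $e(\lambda)$ is unique, the fraction of atoms on doubly occupied sites is*

$$
D_{\rm frac}=\frac2N\sum_iD_i=\frac{Zt^2}{U^2}\big[\mathcal E(\lambda)+o(1)\big].\tag{22}
$$

*The same holds for the average of $2D_i$ over any cubes or balls $\Omega$ of diverging diameter inside $r\le(1-\delta)R$, for fixed $\delta>0$. The function $\mathcal E$ is nondecreasing, with*

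$$
\mathcal E(\lambda)=1+\tfrac34\lambda+O(\lambda^2),\qquad 2<\mathcal E(\infty)\le2+2/Z .
$$

*On the cubic lattice, $\mathcal E(\infty)>2.179$.*

*Proof. The core.* Eventually, all sites within a fixed distance of $\Omega$ satisfy the hypotheses of (iii) with $\kappa=\delta/4$. Embed each spin operator $Y$ with finite support $S$ in Fock space, setting it to zero unless $S$ is singly occupied. Average its expectation over the translations in $\Omega$. Since $D_l,h_l\to0$, each subsequential limit is a translation-invariant spin state $\omega$.

To identify $\omega$, we use a local version of the standard canonical transformation [6]. Let $G=\sqrt2\sum\theta_{ij}(X^\dagger_{ij}-X_{ij})$, summed over the ordered bonds touching $S$. Then $\|G\|=O(\epsilon)$. By (4), $K_1=[G,H_0]$ is the part of the hopping on these bonds that changes the doublon number. In operator norm,

$$
H'=e^{-G}He^G=H_0+(K-K_1)+K_2+O(t\epsilon^2),\qquad K_2=-[G,K]+\tfrac12[G,K_1].
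$$

We apply (5) to $Y$ in the Gibbs state $e^{-G}\rho e^G$ of $H'$. Local averages in this state differ from those in $\rho$ by $O(\epsilon)$. Holes and doublons near $S$ still have probability $O(\epsilon^2)$, by the triangle inequality for $\|\cdot\|_\rho$.

The operator $Y$ commutes with $H_0$, with all occupation numbers $n_l$, and with hops not touching $S$. The remaining terms of $K-K_1$ require a hole or doublon both before and after the hop, so they contribute $O(t\epsilon^2)$.

The local operator $K_2$ has norm $O(t\epsilon)$. At a cost $O(t\epsilon^2)$, we may restrict it to states that are singly occupied on its support. There it equals $-2t\sum(\theta_{ij}+\theta_{ji})\hat P_{ij}$, summed over the bonds touching $S$. Since $|V_i-V_j|=O(U/R)$, the left side of (5) is, uniformly in position,

$$
J\big(\langle Y^\dagger[Y,H_{\rm s}]\rangle+o(1)\big).
$$

The function $x\ln(y/x)$ is jointly concave and upper semicontinuous. Averaging over $\Omega$ and passing to the limit therefore gives

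$$
\lambda\,\omega(Y^\dagger[Y,H_{\rm s}])\le\omega(Y^\dagger Y)\ln\frac{\omega(YY^\dagger)}{\omega(Y^\dagger Y)} .
$$

For $\lambda=\infty$ it gives $\omega(Y^\dagger[Y,H_{\rm s}])\le0$. These conditions characterize the equilibrium (KMS) states and the ground states of $H_{\rm s}$. Translation-invariant states of these kinds minimize the free energy density and the energy density, respectively [13]. Thus $\omega$ has energy $e(\lambda)$ per bond, and (18) proves the claim for $\Omega$.

*The shell and the wings.* For $r_i>(1+\delta)R$ we have $v_i\ge\delta U$. Apply (6) to $c_{i\sigma}$ with $w=v_i/2$, using (2). This gives

$$
\langle n_{i\sigma}\rangle\le\frac{4Zt^2}{v_i^2}\sum_{j\sim i}\langle n_{j\sigma}\rangle+e^{-v_i/2T}.
$$

On summation, these sites hold $O(\epsilon^2N/\delta^2)+o(R^d)$ atoms. Hence $N$ is of order $R^d$, and only $O(\delta R^d)+o(R^d)$ atoms lie outside $r\le(1-\delta)R$.

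At every site, Eq. (3) gives

$$
\xi^\dagger_{i\uparrow}[\xi_{i\uparrow},H]=(U+v_i)\hat D_i-\eta_i^\dagger\,(\phi_i\circ c_i),\qquad \|\phi_i\circ c_i\|_\rho\le U\epsilon\sqrt{2\langle n_i\rangle}.
$$

Equation (6) with $w=(U+v_i)/2\ge U/4$ then yields

$$
D_i\le32\,\epsilon^2\langle n_i\rangle+e^{-(U+v_i)/2T}.
$$

The exponentials sum to $O(e^{-U/4T}R^d)=o(\epsilon^2R^d)$. The sites outside the core therefore contribute $O(\delta)+o(1)$ to $D_{\rm frac}/\epsilon^2$. Letting $\delta\to0$ proves (22).

*The function $\mathcal E$.* Monotonicity and the expansion $e=-3\lambda/16+O(\lambda^2)$ are standard. Anderson's bound [17], $\mathbf S_i\cdot\sum_{j\sim i}\mathbf S_j\ge-(Z+2)/4$, gives $\mathcal E(\infty)\le2+2/Z$.

For the lower bound we use a trial state of the type in Ref. [18]. Apply the commuting gates $\exp(-\mathrm i\alpha\sigma^x_i\sigma^y_j/2)$ to all bonds of the Néel state, with $i$ on the spin-up sublattice. The resulting state has

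$$
\langle\sigma^x_i\sigma^x_j\rangle=\langle\sigma^y_i\sigma^y_j\rangle=-\sin\alpha\cos^{Z-1}\alpha,\qquad\langle\sigma^z_i\sigma^z_j\rangle=-\cos^{2Z-2}\alpha .
$$

Therefore $\mathcal E(\infty)\ge1+\cos^{2Z-2}\alpha+2\sin\alpha\cos^{Z-1}\alpha$. This exceeds 2 for small $\alpha>0$, and it exceeds $2.179$ for $Z=6$ and $\sin\alpha=0.18$. ∎

*Conclusion* – Density snapshots of a thermal Hubbard gas constrain its singlet correlations through exact inequalities, in any trap and at any coupling. At strong coupling the lower bound becomes tight at every filling, and both bounds do so in the Mott core. The bare double occupancy is not specific to antiferromagnetism in a doped region, but selecting doublons by their surroundings removes the ambiguity.

For the cloud of Ref. [2], the predicted enhancement is now established in the strong-coupling limit without DMFT. It is present at every finite $T/J$, and its maximum exceeds the DMFT value 2 by at most $2/Z$.

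The constant in Theorem 2 is not optimized and is too large to be useful at $U=12t$. Theorem 1 does apply at that coupling, but we have not evaluated it on lattice data. All our results concern short-range correlations and do not establish long-range order in the trap.
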